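\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\bx}{\mathbf x}
\newcommand{\ii}{\mathrm i}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}

\title{Optimizing the $p$-spin model with quantum queries. Hardness at polynomial depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study quantum algorithms that maximize the Ising $p$-spin Hamiltonian on $N$ spins by querying it in superposition. Examples include the QAOA and discretized quantum annealing. To our knowledge, limitations of the QAOA on this model were known only up to depth $o(\log\log N)$. We prove that, for large fixed $p$, every quantum algorithm needs $N^{\Omega(p)}$ queries to reach a given positive fraction of the optimum. No stability or locality is assumed. More precisely, as $p\to\infty$ the best energy reachable with $N^{\kappa p}$ classical queries converges to an explicit value $\cE(\kappa)$, and $N^{\kappa p}$ quantum queries cannot exceed $\cE(2\kappa)$. On this scale the quantum speedup is therefore at most quadratic. The proof uses a matrix version of the branching argument for online algorithms, with polynomially many branches.
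\end{abstract}

\maketitle

\section{Introduction}

Let $G\in(\R^N)^{\otimes p}$ have i.i.d.\ standard normal entries. The problem studied in this paper is to find $x\in\Sigma_N=\{-1,1\}^N$ with a large value of
\begin{equation}\label{eq:H}
H(x)=\sqrt N\,\ip{G}{u_x},\qquad u_x=(x/\sqrt N)^{\otimes p}.
\end{equation}
This is the Ising $p$-spin model. We call $H(x)/N$ the energy of $x$. We let $N\to\infty$ with $p$ a large constant. In this regime the optimal energy is close to $\sqrt{2\log2}$, the value in the random energy model \cite{Der}.

The known barriers for this problem rest on the Overlap Gap Property (OGP). For even $p$, Huang and Sellke \cite{HS} introduced the branching OGP and showed that Lipschitz algorithms cannot exceed the message passing threshold of \cite{AMS}. Their result covers gradient methods run for a bounded number of iterations. For large $p$, a multi-OGP holds at any fixed positive energy \cite{GJK}. These barriers apply to algorithms that are stable under perturbations of $G$.

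The model is also a standard benchmark for the Quantum Approximate Optimization Algorithm (QAOA) \cite{FGG14}, which alternates the unitary $e^{\ii\gamma H}$ with a fixed mixing operation. Basso, Gamarnik, Mei and Zhou \cite{BGMZ} proved that at constant depth it stays bounded away from the optimum for even $p\ge4$. Anshu and Metger \cite{AM} extended this to depth $o(\log\log N)$. On sparse instances, light cone arguments reach depth $c\log N$ \cite{FGG20,CHM}. See \cite{Bou} for a recent study of the performance at high depth. We know of no earlier bound for \eqref{eq:H} that covers polynomial depth, where no useful stability estimate is available. Recent work on quantum sampling in shattered phases \cite{ZSSJ} is a further reason to look for barriers that do not assume stability.

We give such a barrier. Let $h$ be the binary entropy function in nats, and put
\begin{equation}\label{eq:eta}
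\eta(s)=h\Big(\frac{1-\sqrt{1-s}}2\Big),\qquad \cE(s)=\sqrt{2\eta(s)},\qquad 0\le s\le1 .
\end{equation}
The function $\cE$ increases continuously from $0$ to $\sqrt{2\log 2}$. Up to an error that vanishes as $p\to\infty$, we show that the best classical algorithm with $N^{\kappa p}$ queries reaches energy exactly $\cE(\kappa)$. Our main result is that a quantum algorithm with the same budget reaches at most $\cE(2\kappa)$. Computation between queries is unrestricted.

The starting point is the work of Bhamidi, Gamarnik and Gong \cite{BGG} on online algorithms for dense subtensors, which builds on \cite{HS,DGH}. They branch a run into many continuations, and Jensen's inequality turns one success into success on every branch. With enough branches, the entropy of the shared past is negligible in the first moment bound. The energy gained from fresh randomness must then be paid for by the entropy of the fresh choices.

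We use this idea with $r\approx N^{\kappa p}$ branches. The shared past is a quantum state of dimension $D\le e^r$. A state cannot be copied, so we replace Jensen's inequality by the bound $\|Z\|^{2r}\le\Tr Z^{2r}$ for a suitable random matrix $Z$. The past contributes only a factor $D$, which is negligible on the scale $e^{rN}$. The main work is to show that products over $r$ branches are almost orthogonal, up to a loss of about $e^{\eta(2\kappa)N}$ per branch.

To apply this estimate to algorithms, we split $G$ into independent shares and view each query as communication between their holders, as in \cite{BCW,AW}. We combine the shares by a version of the cut-and-paste argument of Jain, Radhakrishnan and Sen \cite{JRS}, in which unitaries are replaced by operators of norm $e^{\delta N}$.

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for operator and $L^2$ norms, and $\preceq$ for the semidefinite order. The letter $C$ denotes absolute constants. The symbol $\iota=\iota(p)$ denotes a positive quantity that does not depend on $N$ and tends to $0$ as $p\to\infty$. It may depend on parameters fixed before $p$, and we enlarge it finitely many times. All estimates are for $p$ large in terms of those parameters and $N$ large in terms of $p$. The expansion
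\[
\eta(s)=\log2-\sum_{j\ge1}\frac{(1-s)^j}{2j(2j-1)}
\]
shows that $\eta$ is increasing and concave.

For $0<\theta<1/2$, a \emph{$\theta$-code} is a subset of $\Sigma_N$ whose distinct points satisfy $|\ip{x}{x'}|\le(1-2\theta)N$. By greedy coloring, $\Sigma_N$ can be partitioned into at most $2e^{h(\theta)N}$ such codes.

Section~\ref{sec:main} states the results. Section~\ref{sec:pos} analyzes the algorithm, and Sections~\ref{sec:cl} and~\ref{sec:q} prove the classical and quantum lower bounds.

\section{Main results}\label{sec:main}

\subsection{Positive side: learning the Hamiltonian near a point}
Under a biased product measure, $H$ is close to a polynomial of degree less than $p$. The algorithm learns this polynomial by the method of \cite{LMN} and then maximizes it by exhaustive search.

\medskip\noindent\textbf{Algorithm (learn and search).}
Fix $0<s<\kappa<1$, and set $T=\lfloor N^{\kappa p}\rfloor$ and $k=\lfloor(s+\kappa)p/2\rfloor$. Let $\mu$ be the product measure on $\Sigma_N$ whose coordinates have mean $\sqrt{1-s}$. For $S\subset[N]$ put $\chi_S(x)=\prod_{i\in S}(x_i-\sqrt{1-s})/\sqrt s$.
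\begin{enumerate}
\item Query $H$ at points $x^1,\dots,x^T$.
\item Form $\widehat H(x)=\sum_{|S|\le k}\chi_S(x)\,\frac1T\sum_{t\le T}H(x^t)\chi_S(x^t)$.
\item Return a maximizer $\sigma$ of $\widehat H$ over a set $\cS\subset\Sigma_N$.
\end{enumerate}

\begin{theorem}\label{thm:pos}
Let $0<\kappa<1$ and $\epsilon>0$. For $p\ge p_0(\kappa,\epsilon)$, one can choose $s$, the points $x^t$ and the set $\cS$, independently of $G$, so that
\[
\PP\big[H(\sigma)\ge(\cE(\kappa)-\epsilon)N\big]=1-o(1).
\]
\end{theorem}

\subsection{Computational hardness for query algorithms}
A \emph{classical query} returns $\ip Gv$ for a tensor $v$, which may depend on the earlier answers and on a random seed. Values of $H$, its partial derivatives and entries of $G$ are all of this form.

\begin{theorem}\label{thm:cl}
Let $0<\kappa<1$ and $\epsilon>0$. There is $c>0$ such that, for $p\ge p_0(\kappa,\epsilon)$ and $N$ large, the output $\sigma\in\Sigma_N$ of any algorithm with at most $N^{\kappa p}$ classical queries satisfies
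\[
\PP\big[H(\sigma)\ge(\cE(\kappa)+\epsilon)N\big]\le e^{-cN}.
\]
\end{theorem}

\begin{definition}\label{def:q}
Let $q=N^2$. A \emph{quantum query} is specified by unit tensors $v_y$ and real numbers $\gamma_y$, indexed by $y\in\{0,1\}^q$ and independent of $G$. It is one of the two unitaries
\[
|y\rangle\mapsto e^{\ii\gamma_y\ip G{v_y}}|y\rangle,\qquad
|y,z\rangle\mapsto\big|y,\ z+\lfloor2^q\ip G{v_y}\rfloor \bmod 4^q\big\rangle .
\]
We call these phase queries and value queries. A \emph{quantum algorithm with $T$ queries} starts from a fixed state on any finite number of qubits. It applies $T$ queries, possibly with different specifications, interleaved with arbitrary unitaries independent of $G$. It then measures $N$ qubits to obtain $\sigma\in\Sigma_N$.
\end{definition}

Intermediate measurements and randomness are covered by deferring measurements. The definition allows superposition access to both $H$ and the entries of $G$, and it places no bound on the angles $\gamma_y$. The algorithm of Theorem~\ref{thm:pos} belongs to this class. Here is our main result.

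\begin{theorem}\label{thm:q}
Let $0<\kappa<1/2$ and $0<\epsilon\le1$. For $p\ge p_0(\kappa,\epsilon)$ and $N$ large, every quantum algorithm with at most $N^{\kappa p}$ queries satisfies
\[
\PP\big[H(\sigma)\ge(\cE(2\kappa)+\epsilon)N\big]\le e^{-\epsilon^2N/40}.
\]
The probability is over $G$ and the measurement.
\end{theorem}

Each layer of the QAOA uses one phase query. Taking $\kappa$ small gives the following.

\begin{corollary}\label{cor:qaoa}
For every $\epsilon>0$ there are $\kappa,c>0$ such that, for all large $p$ and then all large $N$, the QAOA of depth at most $N^{\kappa p}$ reaches energy $\epsilon$ with probability at most $e^{-cN}$. This holds for all angles, mixers and initial states that do not depend on $G$.
\end{corollary}

\subsection{Discussion}
For $0<E<\sqrt{2\log2}$, let $\kappa_E=\cE^{-1}(E)$. The three theorems show that reaching energy $E$ takes $N^{(\kappa_E+o_p(1))p}$ classical queries and at least $N^{(\kappa_E/2-o_p(1))p}$ quantum queries. We do not know whether this factor $2$ can be removed. It enters in Lemma~\ref{lem:coupling}, where we sum correlations in absolute value. Our results also require $p$ to be large, and they do not locate the quantum threshold for a given small $p$.

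Theorem~\ref{thm:q} allows the QAOA angles to be tuned from measurement outcomes, provided they have at most $N$ bits and the layers of all runs are counted. It applies equally to discretized quantum annealing with any driver. Theorem~\ref{thm:cl} applies to Glauber dynamics, simulated annealing and parallel tempering from an initial state independent of $G$. For any fixed $A$, all of these methods, run for $N^A$ steps, have approximation ratio tending to $0$ as $p\to\infty$.

\section{Positive side: analysis of the algorithm}\label{sec:pos}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Let $x\sim\mu$, $m=\E x$ and $\Delta=x-m$. Expand $(m+\Delta)^{\otimes p}$ in \eqref{eq:H}. The terms with at most $k$ factors $\Delta$ form a polynomial of degree at most $k$ in $x$. We have $\ip m\Delta/N\to0$ and $|\Delta|^2/N\to s$ in probability. By bounded convergence, the sum of the other terms has second moment
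\[
N\big(\PP[\operatorname{Bin}(p,s)>k]+o(1)\big)
\]
over $G$ and $x$. The $\chi_S$ with $|S|\le k$ form an orthonormal basis of the polynomials of degree at most $k$ in $L^2(\mu)$.

Draw the $x^t$ independently from $\mu$. Since $\E_GH(x)^2=N$ for every $x$, each coefficient is estimated with mean square error at most $N/T$. There are at most $(N+1)^k=o(T)$ coefficients. Hence $\E(\widehat H(x)-H(x))^2\le\iota N$. Fix points $x^t$ for which this bound holds, and set
\[
\cS=\{x:\E_G(\widehat H(x)-H(x))^2\le2\iota N\}.
\]
Then $\mu(\cS)\ge1/2$, so $|\cS|\ge e^{(\eta(s)-o(1))N}$ by the law of large numbers for $\log\mu(x)$. Each $\widehat H(x)-H(x)$ is a centered Gaussian. A union bound gives $\max_\cS|\widehat H-H|\le2\sqrt\iota\,N$ with probability $1-o(1)$. Rounding the answers as in Definition~\ref{def:q} changes $\widehat H$ by $o(1)$.

Let $h(\theta)<\eta(s)$. The set $\cS$ contains a $\theta$-code of size $e^{(\eta(s)-h(\theta)-o(1))N}$, on which the correlations of $H$ are at most $\varrho=(1-2\theta)^p$. Slepian's comparison with an equicorrelated family gives, with probability $1-o(1)$,
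\[
\max_\cS H/N\ge\sqrt{2(1-\varrho)(\eta(s)-h(\theta))}-o(1).
\]
Choose $s$ close to $\kappa$, then $\theta$ small, and then $p$ large.
\end{proof}

\section{Negative side: fresh directions and classical algorithms}\label{sec:cl}

\subsection{Large sets contain fresh directions}
Fix $0<a<s_0<s_1<1$, and from now on let $k=\lceil ap\rceil$. For a unit vector $e\in\R^N$, decompose each tensor factor as $\R e\oplus e^\perp$. Let $P_e$ be the orthogonal projection onto the components with at least $k$ factors $\R e$. Call $(x,e)$ \emph{admissible} if $x\in\Sigma_N$ and $\ip xe^2\ge s_0N$. For such a pair define the \emph{fresh direction}
\[
w(x,e)=P_eu_x/|P_eu_x| .
\]

\begin{lemma}\label{lem:fresh}
The following hold for admissible pairs.
\begin{enumerate}
\item[(a)] $|u_x-w(x,e)|\le\iota$.
\item[(b)] If $v=u_{x'}$ or $v=w(x',e')$, there is a set $Y(v)$ of at most two unit vectors such that, for all $(x,e)$,
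\[
|\ip{w(x,e)}v|\le4^{p+1}\max_{y\in Y(v)}|\ip ey|^k .
\]
\item[(c)] Let $\cG$ be the set of tensors $G$ with $|\ip G{u_x}|\le2\sqrt N$ for all $x$, and $|\ip G{u_x-w(x,e)}|\le\iota\sqrt N$ for all $(x,e)$. Then $\PP[G\notin\cG]\le e^{-N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $s=\ip xe^2/N$ we have $|P_eu_x|^2=\PP[\operatorname{Bin}(p,s)\ge k]$. Hoeffding's inequality gives
$|u_x-w(x,e)|\le\varrho:=\sqrt2e^{-(s_0-a)^2p}$, which proves (a). It also gives $|P_eu_x|\ge1/2$.

Expand $x'$ along $e'$ and a unit vector orthogonal to $e'$, and let $Y(v)$ consist of these two vectors. For $v=u_{x'}$ take $Y(v)=\{x'/\sqrt N\}$. Both $v$ and $w(x,e)$ are then combinations of at most $2^p$ products of unit vectors, with coefficients of modulus at most $2$. The factors in $v$ lie in $Y(v)$, and each product in $w(x,e)$ has at least $k$ factors $e$. This proves (b).

Some rotation $O$ with $\|O-I\|\le|e-e'|$ maps $e$ to $e'$. Thus $\|P_e-P_{e'}\|\le2p|e-e'|$. It follows that the vectors $u_x-w(x,e)$ have covering number at most $2^N(Cp/t)^N$ at scale $t\le1$. Dudley's bound gives
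\[
\E\sup_{x,e}|\ip G{u_x-w(x,e)}|\le C\varrho\sqrt{N\log(Cp/\varrho)} .
\]
By Gaussian concentration, the supremum exceeds its mean by $2\varrho\sqrt N$ with probability at most $e^{-2N}$. The first condition in (c) fails with probability at most $2^{N+1}e^{-2N}$.
\end{proof}

The next lemma is an elementary relative of low-entropy decompositions of measures \cite{Eld}.

\begin{lemma}\label{lem:subg}
Let $\alpha>0$, let $r$ be at most polynomial in $N$, and let $\cS\subset\Sigma_N^r$ be nonempty. There is a random element $\bx=(x_i)$ of $\cS$ with the following properties. Write $m_i=\E x_i$, $\Delta_i=x_i-m_i$, $e_i=\Delta_i/|\Delta_i|$ and $s^{(i)}=1-|m_i|^2/N$.
\begin{enumerate}
\item[(a)] $\E\exp\sum_i\ip{y_i}{\Delta_i}\le\exp\big(\sum_i|y_i|^2/(2\alpha)\big)$ for all $y_i\in\R^N$.
\item[(b)] $\log|\cS|\le N\sum_i\eta(s^{(i)})+\alpha rN/2$.
\item[(c)] With probability $1-o(1)$, for every $i$ with $s^{(i)}\ge s_1$, we have $|\Delta_i|^2\ge s_0N$ and the pair $(x_i,e_i)$ is admissible.
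\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\in\R^{rN}$ maximize
\[
\varphi(z)=\log\sum_{\bx\in\cS}e^{\alpha\ip z\bx}-\frac\alpha2|z|^2,
\]
and sample $\bx$ with probability proportional to $e^{\alpha\ip z\bx}$. Stationarity gives $\E\bx=z$. The inequality $\varphi(z+y/\alpha)\le\varphi(z)$ is then (a).

The entropy of $\bx$ equals $\varphi(z)-\alpha|z|^2/2$, which is at least $\log|\cS|-\alpha rN/2$. By subadditivity over coordinates and concavity of $\eta$, it is at most $N\sum_i\eta(s^{(i)})$. This is (b).

By (a), with probability $1-o(1)$ we have $|\ip{m_i}{\Delta_i}|\le N^{3/4}$ for all $i$. Then both $|\Delta_i|^2$ and $\ip{x_i}{\Delta_i}$ equal $s^{(i)}N+O(N^{3/4})$, which gives (c).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cl}}
Take $a>\kappa$. Choose $s_1$ close enough to $\kappa$, and $\alpha$ small enough, that $\eta(s_1)+2\alpha\le E^2/2$, where $E=\cE(\kappa)+\epsilon/2$. Write $P_V$ for the projection onto a subspace $V$ of tensors. We claim that, if $\dim V\le N^{\kappa p}+1$, then
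\begin{equation}\label{eq:heavy}
\#\{x:|P_Vu_x|\ge2\iota\}\le e^{(\eta(s_1)+\alpha)N}.
\end{equation}
Suppose not, and apply Lemma~\ref{lem:subg} to this set with $r=1$. Then $s^{(1)}\ge s_1$. Put $w=w(x_1,e_1)$ on the event in Lemma~\ref{lem:subg}(c), and $w=0$ otherwise. For an independent copy $w'$, Lemmas~\ref{lem:fresh}(b) and~\ref{lem:subg}(a) give $\E\ip w{w'}^2=O(N^{-k})$. By Cauchy--Schwarz,
\[
\E|P_Vw|^2=\Tr\big(P_V\,\E[ww^\top]\big)\le\big(\dim V\cdot\E\ip w{w'}^2\big)^{1/2}=o(1).
\]
By Lemma~\ref{lem:fresh}(a), some $x$ in the set has $|P_Vu_x|<2\iota$. This contradiction proves \eqref{eq:heavy}.

Condition on the seed and append the query $u_\sigma$. By Gram--Schmidt we may assume that the nonzero queries $v_t$ are orthonormal. Let $V_t$ be the span of the first $t$ queries. Let $\tau_x$ be the first $t$ with $|P_{V_t}u_x|\ge2\iota$, or $\infty$ if there is none. Note that $\tau_\sigma<\infty$.

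The event $\{\tau_x=t\}$ is determined by the first $t-1$ answers. Hence
\[
M_x=\sum_{t<\tau_x}\ip G{v_t}\ip{v_t}{u_x}
\]
is a martingale sum with conditionally Gaussian increments of total variance at most $4\iota^2$. So $\max_xM_x\le4\iota\sqrt N$ except with probability $2^Ne^{-2N}$. On $\{\tau_x=t\}$, given the first $t-1$ answers, $\ip G{u_x}-M_x$ is a centered Gaussian of variance at most $1$. Therefore, by \eqref{eq:heavy},
\[
\sum_x\PP\big[\tau_x<\infty,\ \ip G{u_x}-M_x\ge E\sqrt N\big]
\le e^{-E^2N/2}\,\E\#\{x:\tau_x<\infty\}\le e^{-\alpha N}.
\]
Taking $p$ so large that $4\iota\le\epsilon/2$ completes the proof. \qed

\section{Negative side: obstruction for quantum algorithms}\label{sec:q}

Fix $0<\kappa<1/2$ and $0<\alpha<1$. Choose $2\kappa<a<s_0<s_1<1$ and $\theta$ with
\[
\eta(s_1)\le\eta_*+\alpha,\qquad h(\theta)\le\alpha,\qquad\text{where }\eta_*=\eta(2\kappa).
\]
Let $0<\delta\le b\le b_0(\alpha)$, where $b_0(\alpha)$ is a sufficiently small constant multiple of $\alpha$. All these parameters are fixed before $p$. Set $r=\lceil N^{\kappa p}\rceil$.

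\subsection{A test function}
We first build a substitute for the likelihood ratio $e^{b\sqrt NX-b^2N/2}$ that has bounded frequencies. Let $\omega=1/(4\sqrt N)$ and $n=\lfloor4bN\rfloor$, so that $n\omega\le b\sqrt N$. With $g$ a standard normal variable, put
\[
F(X)=\frac{(1+\sin\omega X)^n}{\E(1+\sin\omega g)^n}.
\]
The function $\log(1+\sin t)$ has second derivative $-1/(1+\sin t)$. It is therefore at most $t$ for $|t|<\pi/2$, and at least $t-t^2$ for $|t|\le1/2$. The denominator of $F$ is at least $1$ by Jensen's inequality. It is at most $e^{b^2N/2}+2^n\PP[|g|\ge2\pi\sqrt N]\le2e^{b^2N/2}$. Thus
\begin{equation}\label{eq:Flow}
\log F(X)\ge n\omega X-\frac b4X^2-\frac{b^2N}2-\log2\qquad\text{for }|X|\le2\sqrt N .
\end{equation}

\begin{lemma}\label{lem:split}
There is $\delta_1=\delta_1(\delta)>0$ such that, with $d=2\lceil\delta_1N\rceil$, we can write $F=A+B$ for real functions satisfying $\sup|A|\le e^{\delta N}$ and
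\[
B(X)=\sum_{|\nu|\le n}c_\nu e^{\ii\nu\omega X+\nu^2\omega^2/2},\qquad
\sum_\nu|c_\nu|\le e^{4bN},\qquad\sum_\nu c_\nu\nu^j=0\quad(0\le j<d).
\]
In particular $\sup|B|\le e^{5bN}$.
\end{lemma}

\begin{proof}
Consider $\bar F(\xi)=\E F(\xi+g)=\E[F(g)e^{\xi g-\xi^2/2}]$. It has the form $\sum_{|\nu|\le n}f_\nu e^{\ii\nu\omega\xi}$, where $\sum|f_\nu|\le2^n$ and $F(X)=\sum f_\nu e^{\ii\nu\omega X+\nu^2\omega^2/2}$.

View $\bar F$ as an analytic function of $z=e^{\ii\omega\xi}-1$. For $|z|\le\delta_1\le1/8$ we may take $|\xi|\le8\delta_1\sqrt N$. Split the expectation at $|g|=10\sqrt N$, and use $\E F(g)=1$ and $0\le F\le2^n$. This gives $|\bar F|\le e^{100\delta_1N}$ on that disk. By Cauchy's estimates, the Taylor polynomial of $\bar F$ in $z$ of degree $d-1$ equals $\sum_{0\le\nu<d}a_\nu e^{\ii\nu\omega\xi}$, with
\[
\sum_\nu|a_\nu|e^{\nu^2\omega^2/2}\le d\,(2/\delta_1)^de^{100\delta_1N+d^2\omega^2/2}\le e^{\delta N}
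\]
if $\delta_1$ is small. We also take $\delta_1$ small enough that $d\le n$. Let $A(X)=\operatorname{Re}\sum_\nu a_\nu e^{\ii\nu\omega X+\nu^2\omega^2/2}$ and $B=F-A$. Since $\bar F$ is real on $\R$, the function $\E B(\xi+g)=\sum c_\nu e^{\ii\nu\omega\xi}$ vanishes to order $d$ at $\xi=0$. This gives the moment conditions.
\end{proof}

We write $B_x=B(\ip G{u_x})$.

\subsection{The branching estimate}
Call a family of unit vectors $(e_i)_{i\in I}$ \emph{$K$-spread} if
\[
\#\{i\in I:|\ip{e_i}y|\ge t\}\le K/t^2\qquad\text{for all unit $y$ and all }t\ge t_N:=\frac{\log N}{\sqrt N}.
\]
The next lemma divides any $r$ branches into a spread part and a part of low entropy.

\begin{lemma}\label{lem:structure}
Let $K=64/(\alpha^2s_0)$. To each $\bx\in\Sigma_N^r$ one can assign a set $I(\bx)\subset[r]$ and a $K$-spread family $(e_i)_{i\in I(\bx)}$, with every $(x_i,e_i)$ admissible, so that the pair $\big(I(\bx),(x_i)_{i\notin I(\bx)}\big)$ takes at most $2^re^{(\eta_*+3\alpha)rN}$ values.
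\end{lemma}

\begin{proof}
Call a set of at least $\alpha r$ indices \emph{removable} if it carries an $\alpha K$-spread family with all pairs $(x_i,e_i)$ admissible. Remove such sets successively until none is left, and let $I(\bx)$ be their union. There are at most $1/\alpha$ removals, so the combined family is $K$-spread. For $J\subset[r]$, let $\cS\subset\Sigma_N^J$ be the set of tuples with no removable subset. It suffices to show that $|\cS|\le e^{(\eta_*+3\alpha)rN}$.

Suppose not, and apply Lemma~\ref{lem:subg} to $\cS$. By part (b), $\sum_i\eta(s^{(i)})\ge(\eta(s_1)+\alpha)r$. Since $\eta\le1$, the set $I=\{i:s^{(i)}\ge s_1\}$ has at least $\alpha r$ elements. Use part (a) and a union bound over index sets, signs and a $1/2$-net of the sphere of size $5^N$. With probability $1-o(1)$,
\[
\Big|\sum_{i\in S}\pm\Delta_i\Big|\le8\sqrt{|S|N/\alpha}\qquad\text{for all signs and all }|S|\le\frac N{\log(2r)} .
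\]
Fix an outcome satisfying this and part (c). Suppose that $S\subset I$ has size at most $N/\log(2r)$, and that $|\ip{e_i}y|\ge t$ for all $i\in S$. Then $|S|t\sqrt{s_0N}\le8\sqrt{|S|N/\alpha}$, so $|S|\le\alpha K/t^2$. For $t\ge t_N$ we have $\alpha K/t^2+1\le N/\log(2r)$, so the size restriction can be dropped by passing to a subset. Thus $I$ is removable, contrary to the definition of $\cS$.
\end{proof}

\begin{lemma}\label{lem:coupling}
Let $(x_i,e_i)_{i\in I}$ be admissible, with $|I|\le r$ and $(e_i)$ $K$-spread, and put $w_i=w(x_i,e_i)$. Suppose that the $x_i$ and a point $x'$ lie in one $\theta$-code. If $v=u_{x'}$, or $v=w(x',e')$ for an admissible pair, then
\[
\sum_{i\in I:\ x_i\ne x'}|\ip{w_i}v|\le\iota .
\]
\end{lemma}

\begin{proof}
Let $t_i=\max_{y\in Y(v)}|\ip{e_i}y|$ and $t_0=8^{-1/a}$, so that $t_0^k\le8^{-p}$. At most $2K/t_0^2$ indices have $t_i\ge t_0$. By the code property and Lemma~\ref{lem:fresh}(a), each contributes at most $(1-2\theta)^p+2\iota$.

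For the other indices use Lemma~\ref{lem:fresh}(b). A dyadic decomposition shows that those with $2t_N\le t_i<t_0$ contribute at most $CK4^pt_0^{k-2}\le CKt_0^{-2}2^{-p}$. The rest contribute at most $4^{p+1}r(2t_N)^k$. This tends to $0$ as $N\to\infty$, because $k/2>\kappa p$. Since $K$ and $t_0$ do not depend on $p$, the lemma follows after enlarging $\iota$.
\end{proof}

\begin{proposition}\label{prop:gram}
Let $\bx$ range over the $r$-tuples of distinct points of a $\theta$-code, and put $B_\bx=\prod_iB_{x_i}$. For any vectors $\beta_\bx$ in a Hilbert space,
\[
\E\Big[\mathbf 1_{G\in\cG}\Big\|\sum_\bx B_\bx\beta_\bx\Big\|^2\Big]\le e^{(\eta_*+5\alpha)rN}\sum_\bx\|\beta_\bx\|^2 .
\]
\end{proposition}

\begin{proof}
We replace $B_\bx$ by a function $B^*_\bx$ that nearly equals it on $\cG$. We then estimate the correlations of the new functions without the indicator.

\emph{Step 1: the replacement.} Define the entire function
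\[
\Theta(f,\xi;\zeta)=\sum_\nu c_\nu\exp\big(\ii\nu\omega\xi+\ii\zeta\nu\omega f+\zeta^2\nu^2\omega^2/2\big).
\]
For $i\in I(\bx)$ put $w_i=w(x_i,e_i)$, $f_i=\ip G{w_i}$ and $\xi_i=\ip G{u_{x_i}-w_i}$. Then $B_{x_i}=\Theta(f_i,\xi_i;1)$. Write $B_{x_i}=\mathrm{Lo}_i+\mathrm{Hi}_i$, where $\mathrm{Lo}_i$ collects the powers $\zeta^j$ with $j<d/2$. For every $R\ge2$,
\begin{equation}\label{eq:contour}
\mathrm{Hi}_i=\frac1{2\pi\ii}\oint_{|\zeta|=R}\Theta(f_i,\xi_i;\zeta)\frac{\zeta^{-d/2}}{\zeta-1}\,d\zeta .
\end{equation}
The measure in this integral has total variation at most $2R^{-d/2}$. Hence $\mathrm{Lo}_i=B_{x_i}-\mathrm{Hi}_i$ is an integral of $\Theta$ against a measure on $\{|\zeta|\le2\}$ of total variation at most $3$.

On $\cG$ we have $|f_i|\le3\sqrt N$ and $|\xi_i|\le\iota\sqrt N$. For such $f_i$, we have $|\Theta|\le e^{14bN}$ on the polydisk $|\zeta|\le2$, $|\xi|\le2\sqrt N$. The coefficient of $\zeta^j\xi^l$ in $\Theta$ is a multiple of $\sum c_\nu\nu^{j+l}$, so it vanishes when $j+l<d$. Every monomial in $\mathrm{Lo}_i$ therefore has degree at least $d/2$ in $\xi_i$. Cauchy's estimates give, on $\cG$,
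\[
|\mathrm{Lo}_i|\le4e^{14bN}\iota^{d/2},\qquad|\mathrm{Hi}_i|\le e^{CbN}.
\]
Expand $B_\bx$ by substituting $\mathrm{Lo}_i+\mathrm{Hi}_i$ for each $i\in I(\bx)$. Let $B^*_\bx$ be the sum of the terms with fewer than $\alpha r$ factors $\mathrm{Lo}$. For large $p$,
\begin{equation}\label{eq:replace}
|B_\bx-B^*_\bx|\le e^{CbrN}\iota^{\alpha\delta_1rN}\le2^{-rN}\qquad\text{on }\cG .
\end{equation}

\emph{Step 2: correlations.} Say that $\bx$ is \emph{far from} $\bx'$ if at least $2\alpha r$ indices $i\in I(\bx)$ have $x_i\notin\{x'_1,\dots,x'_r\}$. We claim that
\begin{equation}\label{eq:corr}
|\E[B^*_\bx B^*_{\bx'}]|\le
\begin{cases}
e^{CbrN}&\text{always},\\
2^{-rN}&\text{if $\bx$ is far from $\bx'$}.
\end{cases}
\end{equation}
Fix one of the at most $4^r$ pairs of terms. For the first bound let $I^*=\emptyset$. For the second, let $I^*$ consist of the $i\in I(\bx)$ that carry a factor $\mathrm{Hi}_i$ and whose point $x_i$ does not occur in $\bx'$. Then $|I^*|\ge\alpha r$.

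Use \eqref{eq:contour} with a radius $R$, chosen below, for $i\in I^*$. Use the representations on $|\zeta|\le2$ for all other factors $\mathrm{Lo}$ and $\mathrm{Hi}$. Expand every sum over $\nu$, including those in the unsplit factors. The product of the two terms becomes an integral, against a deterministic measure of total variation at most $e^{CbrN}R^{-d|I^*|/2}$, of functions
\begin{equation}\label{eq:atom}
\exp\Big(\ip G{Z+Z'+\ii v}-\frac12\sum_{i\in I^*}z_i^2\Big).
\end{equation}
Here the pairing is bilinear, and the three tensors are as follows.
\begin{itemize}
\item $Z=\sum_{i\in I^*}z_iw_i$, with $z_i=\ii\zeta_i\nu_i\omega$, so that $|z_i|\le Rb\sqrt N$.
\item $Z'$ is the corresponding sum over the other split factors of both tuples. Its coefficients have modulus at most $2b\sqrt N$.
\item $v$ is a real combination, with coefficients of modulus at most $b\sqrt N$, of one tensor for each of the $2r$ factors. That tensor is $u-w$ for a split factor and $u$ for an unsplit one.
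\end{itemize}
The scalars $e^{\zeta^2\nu^2\omega^2/2}$ from factors outside $I^*$ have been absorbed into the measure. The expectation of \eqref{eq:atom} is the exponential of
\[
\frac12\sum_{i\ne j\in I^*}z_iz_j\ip{w_i}{w_j}+\ip Z{Z'+\ii v}+\frac12\ip{Z'+\ii v}{Z'+\ii v}.
\]

Since $v$ is real, the last term has real part at most $|Z'|^2/2$. Lemma~\ref{lem:coupling}, applied within each tuple, bounds this by $Cb^2rN$. For the first two terms, note that a point $x_i$ with $i\in I^*$ differs from the points of all the other $2r-1$ factors. There are at most $4r$ tensors $u$ and $w$. For each of them, Lemma~\ref{lem:coupling} bounds by $\iota$ the sum of its absolute correlations with the $w_i$, $i\in I^*$, that belong to other factors. The only remaining correlations are $\ip{w_i}{u_{x_i}-w_i}$, and each has modulus at most $\iota$. So the first two terms have modulus at most $CR^2\iota rN$.

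With $I^*=\emptyset$ this proves the first bound in \eqref{eq:corr}. In the far case it gives
\[
|\E[B^*_\bx B^*_{\bx'}]|\le\exp\big(rN(Cb+CR^2\iota-\alpha\delta_1\log R)\big).
\]
Choose $R$ large in terms of $\alpha\delta_1$, and then $p$ large. This proves the second bound.

\emph{Step 3: counting.} Fix $\bx'$. A tuple $\bx$ that is not far from $\bx'$ is determined by the pair in Lemma~\ref{lem:structure}, by the pattern of coincidences with $\bx'$, and by fewer than $2\alpha r$ further points. The number of such tuples is at most
\[
2^re^{(\eta_*+3\alpha)rN}(r+1)^r2^{2\alpha rN}\le e^{(\eta_*+4.5\alpha)rN},
\]
since $\log r=O(\log N)$. By \eqref{eq:corr}, the symmetric matrix $(\E[B^*_\bx B^*_{\bx'}])$ has absolute row sums at most $1+e^{(\eta_*+4.5\alpha+Cb)rN}$. This also bounds its operator norm. By \eqref{eq:replace} and Cauchy--Schwarz, $\|\sum_\bx(B_\bx-B^*_\bx)\beta_\bx\|^2\le\sum_\bx\|\beta_\bx\|^2$ on $\cG$. The proposition follows because $b\le b_0(\alpha)$.
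\end{proof}

Put $\Lambda=e^{(\eta_*+9\alpha)N/2}$.

\begin{definition}[Forbidden structure]
Let $(M_x)_{x\in\Sigma_N}$ be deterministic Hermitian $D\times D$ matrices with $\sum_xM_x^2\preceq I$. A \emph{forbidden structure} for $G$ is a unit vector $\psi\in\mathbb C^D$ with
\[
\Big|\sum_xB_x\,\psi^*M_x\psi\Big|>\Lambda .
\]
\end{definition}

\begin{proposition}\label{prop:forbidden}
If $D\le e^r$, the probability that $G\in\cG$ and a forbidden structure exists is at most $e^{-N^2}$.
\end{proposition}

\begin{proof}
Partition $\Sigma_N$ into at most $2e^{\alpha N}$ $\theta$-codes. If a forbidden structure exists, then for one of these codes $\mathcal C$ the matrix $Z=\sum_{x\in\mathcal C}B_xM_x$ has norm at least $\Lambda_0=e^{(\eta_*+6\alpha)N/2}$. Fix $\mathcal C$. Assign each of its points to a uniformly random class among $\mathcal C_1,\dots,\mathcal C_r$, independently of one another and of $G$. Let $Z_i=\sum_{x\in\mathcal C_i}B_xM_x$.

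We use the matrix Hoeffding inequality \cite[Theorem 1.3]{Tro}. It states that independent centered Hermitian $D\times D$ matrices with $X_j^2\preceq A_j^2$, for deterministic $A_j$, satisfy
\[
\PP\Big[\Big\|\sum_jX_j\Big\|\ge t\Big]\le2D\exp\Big(-\frac{t^2}{8\|\sum_jA_j^2\|}\Big).
\]
Apply it with $G$ fixed. With probability at least $1/2$ over the classes,
\[
\max_i\|rZ_i-Z\|\le re^{5bN}\sqrt{8\log(4rD)}\le\frac{\Lambda_0}{4r}.
\]
If also $\|Z\|\ge\Lambda_0$, then $\|r^rZ_1\cdots Z_r-Z^r\|\le(e^{1/4}-1)\|Z\|^r$. Since $Z$ is Hermitian, this gives $\|Z_1\cdots Z_r\|\ge\frac12(\Lambda_0/r)^r$.

On the other hand, $Z_1\cdots Z_r=\sum_\bx B_\bx M_{x_1}\cdots M_{x_r}$, where the sum is over $x_i\in\mathcal C_i$. These tuples have distinct entries. Summing one index at a time shows that $\sum_\bx\|M_{x_1}\cdots M_{x_r}\|_{\rm HS}^2\le D$. Proposition~\ref{prop:gram}, with the Hilbert--Schmidt norm, now yields
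\[
\PP[G\in\cG,\ \|Z\|\ge\Lambda_0]\le8(r/\Lambda_0)^{2r}e^{(\eta_*+5\alpha)rN}D\le e^{-\alpha rN/2}.
\]
Sum over the codes, and use that $r\ge N^2$ for large $p$.
\end{proof}

\subsection{Tilting a state of small dimension}
Let $\Gamma$ be the law of $G$. Let $S_x$ be the operator on $L^2(\Gamma)$ of multiplication by
\[
s_x(G)=\mathbf 1_{G\in\cG}\,F(\ip G{u_x})^{1/2}.
\]
Note that $\|s_x\|\le1$. We show that, on a state of small dimension, $S_x$ can be replaced by an operator of much smaller norm.

\begin{lemma}\label{lem:tilt}
Let $\Psi\in L^2(\Gamma)\otimes\mathbb C^D$ be given by a map $G\mapsto\psi(G)$ into unit vectors, where $D\le e^r$. There are operators $W_x$ on $L^2(\Gamma)$ with
\[
\|W_x\|\le e^{\delta N},\qquad\sum_x\|(S_x-W_x)\Psi\|^2\le e^{(\eta_*+10\alpha)N}.
\]
\end{lemma}

\begin{proof}
Put $\rho=\E[\psi\psi^*]$, $\rho_x=\E[s_x^2\psi\psi^*]$ and $Y_x=\E[\mathbf 1_{G\in\cG}B_x\psi\psi^*]-\rho$. Let $Y_x^+$ be the positive part of $Y_x$, and let $\Pi_x$ be the projection onto its range. By Lemma~\ref{lem:split},
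\begin{equation}\label{eq:dom}
\rho_x\preceq\lambda\rho+Y_x^+,\qquad\lambda=e^{\delta N}+1 .
\end{equation}

Let $Q=\sum_x\Pi_x$ and $M_x=\Lambda(\Lambda^2I+Q)^{-1/2}\Pi_x(\Lambda^2I+Q)^{-1/2}$. These matrices are deterministic. They satisfy $0\preceq M_x\preceq\Lambda^{-1}I$ and $\sum_xM_x\preceq\Lambda I$, so $\sum_xM_x^2\preceq I$. If $G$ has no forbidden structure, then $\sum_xB_x\Pi_x\preceq\Lambda^2I+Q$. By Proposition~\ref{prop:forbidden},
\begin{equation}\label{eq:trace}
\sum_x\Tr Y_x^+=\E\Big[\psi^*\Big(\mathbf 1_{G\in\cG}\sum_xB_x\Pi_x-Q\Big)\psi\Big]
\le\Lambda^2+2^Ne^{5bN}e^{-N^2}.
\end{equation}

Identify $\Psi$ with the Hilbert--Schmidt map $P:L^2(\Gamma)\to\mathbb C^D$ given by $Pf=\E[f\psi]$. In the same way identify $S_x\Psi$ with a map $P_x$. Then $PP^*=\rho$ and $P_xP_x^*=\rho_x$. Douglas' lemma \cite{Dou} says that $UU^*\preceq VV^*$ implies $U=VJ$ for a contraction $J$. Apply it to \eqref{eq:dom} with the row operator $V=(\sqrt\lambda P,\ (Y_x^+)^{1/2})$. We obtain contractions $J_1,J_2$ with
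\[
P_x=\sqrt\lambda\,PJ_1+(Y_x^+)^{1/2}J_2 .
\]
Let $W_x$ be the transpose of $\sqrt\lambda J_1$. Then $\|W_x\|\le e^{\delta N}$ and $\|(S_x-W_x)\Psi\|^2\le\Tr Y_x^+$. Now use \eqref{eq:trace}.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:q}}
Let $E=\cE(2\kappa)+\epsilon$ and $\alpha=\epsilon^2/40$. Choose $\kappa'\in(\kappa,1/2)$ with $\eta(2\kappa')\le\eta(2\kappa)+\alpha$. We apply the preceding subsections with $\kappa'$ in place of $\kappa$. Thus $\eta_*=\eta(2\kappa')$, $r=\lceil N^{\kappa'p}\rceil$, and
\begin{equation}\label{eq:gap}
E^2/2\ge\eta_*+19\alpha .
\end{equation}
Choose an integer $L$ with $b:=E/\sqrt L\le b_0(\alpha)$, and set $\delta=\min(b,\alpha/L)$. Let $T\le N^{\kappa p}$ be the number of queries.

\emph{Step 1: splitting the disorder.} Write $G=L^{-1/2}(G_1+\dots+G_L)$, where the shares $G_\ell$ are independent with law $\Gamma$. A phase query is a product of $L$ unitaries, each depending on one share.

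For a value query, add the integers $\lfloor2^{4q}\ip{G_\ell}{v_y}/\sqrt L\rfloor$ one at a time into a scratch register modulo $2^{5q}$. Add its top $2q$ bits to $z$, and then undo the $L$ additions. This reproduces the query unless some $2^q\ip G{v_y}$ lies within $L2^{-3q}$ of an integer. Over all queries and all $y$, that event has probability at most $CTL2^{-2q}\le e^{-N}$.

It therefore suffices to study a process
\[
\psi_t=U_t(G_{\ell_t})\psi_{t-1},\qquad 1\le t\le T'\le2LT,
\]
with $\psi_0$ fixed. Each $U_t$ consists of fixed unitaries and one unitary that depends on $G_{\ell_t}$ and acts on at most $6q$ qubits. Regard $\psi_t$ as a unit vector $\Psi_t\in L^2(\Gamma)^{\otimes L}\otimes\mathcal H$, where $\mathcal H$ is the space of the algorithm.

Fix $\ell$ and $t$, and expand in matrix units each of the at most $2T$ unitaries that depend on $G_\ell$. This shows that the map $G_\ell\mapsto\Psi_t(G_\ell,\cdot)$ takes its values in a fixed subspace of $L^2(\Gamma)^{\otimes(L-1)}\otimes\mathcal H$ of dimension at most $4^{12qT}$. These values are unit vectors. Since $4^{12qT}\le e^r$ for large $p$, Lemma~\ref{lem:tilt} applies to $\Psi_t$ and the $\ell$-th factor.

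\emph{Step 2: combining the shares.} Fix $x$. Let $S_\ell$ denote $S_x$ acting on the $\ell$-th factor. It commutes with every $U_t$. We define operators $W_{\ell,t}$ on the $\ell$-th factor as follows. Initially $W_{\ell,0}f=(\E f)s_x$. At time $t$, take $W_{\ell_t,t}$ from Lemma~\ref{lem:tilt} applied to $\Psi_t$, and leave the other operators unchanged. Put
\[
\mathfrak e_t(x)=\|(S_{\ell_t}-W_{\ell_t,t})\Psi_t\|,\qquad
\Phi_t=\prod_{\ell}W_{\ell,t}\,\Psi_t .
\]
Because $\psi_0$ is fixed, $(S_\ell-W_{\ell,0})\Psi_0=0$ and $\Phi_0=\prod_\ell S_\ell\Psi_0$.

Let $\ell=\ell_t$. The unitary $U_t$ commutes with all operators on the factors $\ell'\ne\ell$. Hence
\[
\Phi_t-U_t\Phi_{t-1}=\Big(\prod_{\ell'\ne\ell}W_{\ell',t}\Big)
\Big[(W_{\ell,t}-S_\ell)\Psi_t-U_t(W_{\ell,t-1}-S_\ell)\Psi_{t-1}\Big].
\]
The product in front has norm at most $e^{\delta LN}\le e^{\alpha N}$. The first vector in the bracket has norm $\mathfrak e_t(x)$. The second has norm $\mathfrak e_{t'}(x)$, where $t'$ is the previous step that used share $\ell$, because the steps in between commute with $S_\ell$ and $W_{\ell,t'}$. It is zero if there is no such step. Summing over $t$ gives
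\[
\Big\|\prod_\ell S_\ell\,\Psi_{T'}-\Phi_{T'}\Big\|\le2e^{\alpha N}\sum_{t\le T'}\mathfrak e_t(x).
\]

Let $O_x$ be the projection in $\mathcal H$ onto the outcome $\sigma=x$. It commutes with every $W_{\ell,t}$, so $\|O_x\Phi_{T'}\|\le e^{\alpha N}\|O_x\Psi_{T'}\|$. Now square and sum over $x$. We have $\sum_x\|O_x\Psi_{T'}\|^2=1$, and Lemma~\ref{lem:tilt} bounds $\sum_x\mathfrak e_t(x)^2$ for each $t$. Therefore
\begin{equation}\label{eq:moment}
\E\prod_{\ell=1}^Ls_\sigma(G_\ell)^2
\le2e^{2\alpha N}\big(1+4T'^2e^{(\eta_*+10\alpha)N}\big)\le e^{(\eta_*+13\alpha)N}.
\end{equation}

\emph{Step 3: conclusion.} Except with probability $(L+1)e^{-N}$, every $G_\ell$ lies in $\cG$ and $\sum_\ell\ip{G_\ell}{u_x}^2\le4N$ for all $x$. The second statement follows from a $\chi^2$ tail bound and a union bound. Suppose that these events hold and that $H(\sigma)\ge EN$. Then $\sum_\ell\ip{G_\ell}{u_\sigma}\ge E\sqrt{LN}$. By \eqref{eq:Flow} and $b\sqrt L=E$,
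\[
\log\prod_\ell s_\sigma(G_\ell)^2\ge E^2N-bN-\frac{E^2N}2-O(1)\ge\Big(\frac{E^2}2-2\alpha\Big)N .
\]
By Markov's inequality, \eqref{eq:moment} and \eqref{eq:gap}, this has probability at most $e^{-4\alpha N}$. Including the simulation error from Step 1,
\[
\PP[H(\sigma)\ge EN]\le e^{-4\alpha N}+(L+2)e^{-N}\le e^{-\alpha N}.
\]
This proves Theorem~\ref{thm:q}. \qed

\end{document}
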